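# Curves of genus at most 8 and degree at most 17 on a general quintic threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnsen and Kleiman proved that the smooth rational curves of degree at most 9 on a general quintic threefold $F$ are finite in number and infinitesimally rigid. We raise the degree to 17 and allow positive genus. Let $C\subset F$ be a smooth irreducible curve of degree $d\le17$ and genus $g$. Then $C$ is infinitesimally rigid (1) if $g\le2$, and (2) if $g\le8$ and $C$ spans $\mathbf P^4$. Both bounds on the genus are sharp. Moreover, (3) in every degree $d\ge g+4$, the smooth curves of genus $g\le2$ on $F$ span $\mathbf P^4$.

## 1. Introduction

Clemens [6] conjectured that a general quintic threefold $F\subset\mathbf P^4$ carries only finitely many rational curves of each degree $d$. In Katz's form, the conjecture asks that each smooth one, $C$, be infinitesimally rigid: $H^0(N_{C/F})=0$. This was proved by Katz [14] for $d\le7$, by Nijsse [19] and by Johnsen and Kleiman [12] for $d\le9$, and by Cotterill [7], [8] for $d=10,11$. For $d=12$, Ballico and Fontanari [4] proved that the smooth rational curves are finite in number. (A proof for all $d$ is claimed in the preprint [21]; we make no use of it.)

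In positive genus, Knutsen [15, Thm. 1.2] showed that $F$ contains *some* rigid smooth curve in a wide range, which includes $g\le8$ and $d\ge g+3$. We prove that, for $d\le17$, *every* smooth curve of genus $g\le 2$ is rigid, and so is every smooth curve of genus $g\le8$ that spans $\mathbf P^4$. This is Theorem (2.1). Neither bound on $g$ can be raised: $F$ contains moving plane quartics, and moving curves of degree 10 and genus 9 that span $\mathbf P^4$.

As in [14] and [12], the problem is to exclude a family of curves whose codimension in the Hilbert scheme is at most the number $h^1(\mathcal I_C(5))>0$. Section 2 makes this reduction. In Section 3 we show that such a family would put too many curves on a quadric, cubic or quartic threefold. The excess forces the curves to move inside surfaces, and those surfaces can be ruled out. In Section 4 we exclude curves in a hyperplane by a first-order argument, which works in every degree.

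Several ingredients are borrowed. The numbers $h^1(\mathcal I_C(k))$ are compared for successive $k$ in [12] and [4], and rational curves on quadrics are counted in [4]. Bounding families of curves through the pseudo-effectivity of adjoint divisors is the method of Lehmann and Tanimoto [18]. Lemma (3.3) is an argument of Grauert–Mülich type; compare [17]. Lemma (3.7) is a simple lifting theorem of the kind due to Laudal [16] and Strano [20]. Section 4 starts from Clemens' infinitesimal method [5].

The natural range for the vanishing of $H^1(\mathcal I_C(5))$ is $5d-g\le124$, which is $d\le24$ for rational curves [13]. We do not reach it, because our proof needs $C$ to lie on a quartic. Nor do we extend the results of [12] on singular and reducible curves.

We work over $\mathbf C$. For fixed $d$ and $g$, "general" refers to a dense Zariski open set, and "very general" to a countable intersection of such sets. The curve $C$ is always smooth and irreducible. A family is *invariant* if it is stable under $PGL(5)$.

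## 2. Smooth curves

This section states the main theorem and deduces it from Theorems (3.1) and (4.1).

**Theorem (2.1).** *Let $d\le17$, let $F\subset \mathbf P^4$ be a general quintic threefold, and let $C\subset F$ be a smooth irreducible curve of degree $d$ and genus $g$. Assume either that $g\le2$, or that $g\le8$ and $C$ spans $\mathbf P^4$. Then*
$$H^0(N_{C/F})=H^1(N_{C/F})=0\quad\text{and}\quad H^1(\mathcal I_C(5))=0.$$
*In particular, these curves form a finite reduced open subscheme of the Hilbert scheme of $F$, and $N_{C/F}\cong\mathcal O_{\mathbf P^1}(-1)^{\oplus2}$ if $g=0$.*

We fix $d$ and $g$, and use this notation:

- (a) $M$ is the open subscheme of the Hilbert scheme of $\mathbf P^4$ parametrizing the curves allowed in the theorem;
- (b) $I\subset M\times\mathbf P^{125}$ is the scheme of pairs $(C,F)$ with $C\subset F$;
- (c) $S_k$ is the space of forms of degree $k$, and $W_k$ is its image in $H^0(\mathcal O_C(k))$;
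- (d) $h(k):=\dim W_k$ and $c_k:=h^1(\mathcal I_C(k))$.

**Proposition (2.2).** *If an irreducible component $J$ of $I$ dominates $\mathbf P^{125}$, then $c_5=0$ at a general point of $J$.*

*Proof.* Let $B$ be the image of $J$ in $M$; it is invariant. A general fiber of $J\to B$ has dimension at most $125-h(5)$, so $\dim B\ge h(5)$. If a general $C\in B$ spans $\mathbf P^4$, then Theorem (3.1) applies. If not, then $d\le g+3\le5$ by Theorem (4.1). In that case $c_5=0$ by [10], which says that a curve spanning $\mathbf P^r$ has $c_k=0$ for $k\ge d+1-r$. ∎

To deduce Theorem (2.1), we first check that $h^1(\mathcal O_C(1))\le2$ on $M$. If $g\le2$, then $\mathcal O_C(1)$ is nonspecial. Suppose that $C$ spans $\mathbf P^4$ and that $h^1(\mathcal O_C(1))\ge3$. Then $C$ is not hyperelliptic, and Clifford's theorem gives $h^0(\mathcal O_C(1))+h^1(\mathcal O_C(1))\le g$. This forces $(d,g)=(9,8)$, whereas Castelnuovo's bound in degree 9 is $g\le7$.

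By Riemann–Roch, it follows that $d\ge g+2$ when $C$ spans $\mathbf P^4$. So in all cases $\mathcal O_C(k)$ is nonspecial for $k\ge2$, and
$$h(k)=kd+1-g-c_k\qquad(k\ge2).\tag{2-1}$$
Moreover $H^1(N_{C/\mathbf P^4})=0$. This follows from the Euler sequence if $\mathcal O_C(1)$ is nonspecial, and otherwise from Lemma (2.3) below with $A=\omega_C(-1)$. Hence $M$ is smooth of dimension $5d+1-g$.

The open set $I^0\subset I$ where $c_5=0$ is a projective bundle over an open subset of $M$. By (2-1), it is smooth of dimension 125. By Proposition (2.2), its complement does not dominate $\mathbf P^{125}$. So the fiber of $I$ over a general $F$ lies in $I^0$, and it is finite and reduced by generic smoothness. Its tangent space at $C$ is $H^0(N_{C/F})$, and $\chi(N_{C/F})=0$. Theorem (2.1) follows.

**Lemma (2.3).** *Let $C$ span $\mathbf P^r$, and let $A$ be a line bundle on $C$ with $h^0(A)\le2$. Then $H^0(N_{C/\mathbf P^r}^*(1)\otimes A)=0$.*

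*Proof.* A section is a tensor $\sigma_0\otimes x_0+\sigma_1\otimes x_1$, with $\sigma_i\in H^0(A)$ and $x_i$ linear, such that $\sum\sigma_ix_i=0$ and $\sum\sigma_i\,dx_i=0$ on $C$. If it is nonzero, then it has rank 2, because $C$ spans. But then $x_0/x_1$ is constant on $C$, which is impossible for the same reason. ∎

**Corollary (2.4).** *Given a nowhere dense closed subset of $M$, a general quintic contains none of its curves. In particular, if the curve in Theorem (2.1) spans $\mathbf P^4$ and $\mathcal O_C(1)$ is nonspecial, then it has maximal rank.*

*Proof.* The preimage of the subset in $I^0$ has dimension at most 124. A general nonspecial curve spanning $\mathbf P^4$ has maximal rank by [3]. ∎

## 3. Nondegenerate curves

Throughout this section $d\le17$ and $g\le8$. Except in Lemma (3.7) and Remark (3.8), all curves $C$ belong to $M$ and span $\mathbf P^4$.

**Theorem (3.1).** *Let $B\subset M$ be an irreducible invariant subvariety whose general member $C$ spans $\mathbf P^4$ and lies on a smooth quintic $F$. If $\dim B\ge h(5)$, then $c_5=0$.*

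On a desingularization of a surface or threefold $Y\subset\mathbf P^4$, write $K$ for the canonical class and $H$ for the hyperplane class. Call $Y$ a *scroll of genus $p$* if it is the birational image of a projective bundle over a smooth curve of genus $p$, with the fibers embedded linearly. We use the following result of adjunction theory [1, Thm. 5.1].

**(A)** *Let $Y$ be irreducible, of dimension $r$ and degree at least 2. Then $K+rH$ is pseudo-effective. If $K+(r-1)H$ is not, then $Y$ is a quadric, a scroll, or a birational projection of the Veronese surface or of the cone over it.*

The proof of the theorem rests on the next five lemmas, which are proved afterwards.

**Lemma (3.2).** *Under the hypotheses of Theorem (3.1), if $c_5>0$, then $c_3\ge c_4\ge c_5+2$.*

**Lemma (3.3).** *Let $Y$ be an irreducible hypersurface with $K+aH$ pseudo-effective. Consider an irreducible family of curves $C\subset Y$ of dimension $m\ge ad+e$, where $e\ge1$, $m>2g$ and $m+2e>2g+3$. Then a general member lies on a surface $\Sigma$ that is swept out by a subfamily of dimension $t=m-q>g$ containing it. Here either $q=0$ or $1\le q\le g+1-e$.*

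**Lemma (3.4).** *Let $\Sigma$ be a surface of degree $n$ swept out by an irreducible family of curves $C$ of dimension $t>g$. Then one of the following holds.*

- (a) *We have $t\le d+g-1$ and $n(t+g-1)\le d^2$.*
- (b) *$\Sigma$ is a projected Veronese surface, $d\le10$, and $t\le2d$.*
- (c) *$\Sigma$ is a scroll of genus $p$, the curves have degree $\alpha\ge1$ over its base, and*
$$t\le2d+g-1-\alpha(n+2p-2),\qquad 2g-2=(\alpha-1)(2d-\alpha n)+\alpha(2p-2).$$

*In every case $t\le2d+g-2$.*

**Lemma (3.5).** *Consider an irreducible invariant family of pairs $\Sigma\subset Y$. Assume that $\Sigma$ is a surface scroll of degree $n$ and genus $p$, and that a general hyperplane section of the hypersurface $Y$ has at worst rational double points. Then the family has dimension at most*
$$21+2n+2p+h^0(\mathcal I_\Sigma(2))\ \text{ if }\deg Y=3,\qquad 37+n+2p+h^0(\mathcal I_\Sigma(3))\ \text{ if }\deg Y=4.$$

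**Lemma (3.6).** *Let $Y$ be a very general member of an irreducible invariant family, of dimension $s$, of irreducible quartic threefolds.*

1. *If $s>34$, then $K+2H$ is pseudo-effective.*
2. *If $s>46$, then a general hyperplane section of $Y$ has at worst rational double points, and $K+H$ is effective.*
3. *If $s\ge63$, then every irreducible surface of degree $n$ in $Y$ lies on a hypersurface of degree $n/4$.*

*Proof of Theorem (3.1).* Suppose $c_5>0$. By (2-1) and Lemma (3.2),
$$c_3\ge3,\qquad \dim B\ge h(4)+d+2\ge h(3)+2d+2.\tag{3-1}$$

We begin with a crude bound. A family of curves $C$ on an irreducible hypersurface has dimension
$$m\le2d+17.\tag{3-2}$$
Otherwise $m\ge2d+18\ge3d+1$. Then (A) and Lemma (3.3) apply with $a=3$ and $e=1$, and Lemma (3.4) gives $m\le(2d+g-2)+g\le2d+14$, a contradiction.

Suppose that $C$ lies on a quadric that divides every cubic through $C$. Then $h(3)=30$, so $\dim B\ge2d+32$. Quadrics depend on 14 parameters, so this contradicts (3-2). Hence, by Bertini's theorem, either a general cubic through $C$ is irreducible, or $C$ lies on no cubic.

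Set $k:=3$ in the first case and $k:=4$ in the second. In the second case $C$ lies on a quartic, since $h(4)\le69$, and every such quartic is irreducible. Shrink $B$ so that $h(k)$ is constant, and let $V$ be the variety of pairs $(C,Y)$ with $C\in B$, $C\subset Y$ and $\deg Y=k$. Take a very general pair. Let $s$ be the dimension of the family of the $Y$. Then $C$ moves on $Y$ in a family of dimension $m=\dim V-s$.

*The case $k=3$.* By (3-1), $\dim V\ge2d+36$.

Suppose that a general hyperplane section of $Y$ has a singularity other than a rational double point. Then that cubic surface is singular along a line or is a cone. So $Y$ is singular along a plane or is a cone whose vertex is a line. Either way $s\le18$, which contradicts (3-2).

So the section has at worst rational double points, and $K+2H$ restricts to an effective class on its resolution. Since $H^1(K+H)=0$ by Kawamata–Viehweg vanishing, $K+2H$ is effective. Apply Lemma (3.3) with $a=2$ and $e=36-s\ge2$, and consider the cases of Lemma (3.4).

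In case (c) with $\alpha=1$, we have $p=g$. Then $m\le(2d+1-n-g)+g<2d$, which is false. In case (c) with $\alpha\ge2$, we use Lemma (3.5) and the bound $h^0(\mathcal I_\Sigma(2))\le3$ to get
$$\dim V\le(24+2n+2p)+2d+g-1-2(n+2p-2)\le2d+35,$$
which is also false. In case (b), $\Sigma$ depends on 21 parameters and $h^0(\mathcal I_\Sigma(3))\le13$. So $\dim V\le2d+33$, false again.

In case (a), we have $2d+e\le d+g-1+q$. Since $d\ge g+2$, this forces $q\ge1$, and then
$$g+2\le d\le2g-2e\le12.$$
In particular $d\ge8$. If $d\le10$, then Castelnuovo's estimate gives $h(3)\ge1+4+7+d$. As $c_3\ge3$, we get $g\le2d-14$, which is incompatible with $d\le2g-4$. So $d\ge11$, whence $e=2$ and $s=34$. Thus $Y$ is smooth.

Now $t+g-1\ge2d+2$, so $n<d/2\le6$. By the Lefschetz theorem, $\Sigma$ is a hyperplane section of $Y$. This is impossible, since $C$ spans $\mathbf P^4$.

*The case $k=4$.* By (3-1), $\dim V\ge d+71$. Since $h(3)=35$ and $c_3\ge3$, we have $3d\ge g+37$. Hence $d\ge13$ and $d\ge2g-1$.

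If $s\le34$, then $m\ge d+37$, contrary to (3-2). If $34<s\le46$, then $m\ge d+25\ge2d+8$. By Lemma (3.6)(1), we may apply Lemma (3.3) with $a=2$ and $e=8$. It gives $q\le1$, so $m\le2d+g-1\le2d+7$, a contradiction.

So $s>46$. By Lemma (3.6)(2), we may apply Lemma (3.3) with $a=1$ and $e=71-s\ge2$. Case (b) of Lemma (3.4) is excluded because $d\ge13$. In case (c), $\Sigma$ lies on no cubic, so Lemma (3.5) gives
$$\dim V\le(37+n+2p)+2d+g-1-(n+2p-2)=2d+g+38<d+71.$$

In case (a), we have $d+e\le d+g-1+q$. If $q=0$, then $e\le g-1$; if $q\ge1$, then $e\le g$. Either way $e\le8$ and $q\le g+1-e$. The first inequality gives $s\ge63$. The second gives
$$t+g-1\ge d+2e-2\ge d+2,\qquad\text{so}\qquad n\le d^2/(d+2)<16.$$
By Lemma (3.6)(3), $\Sigma$ lies on a cubic, and so does $C$. This contradiction proves the theorem. ∎

*Proof of Lemma (3.2).* Let $\Gamma$ be the section of $C$ by a general hyperplane $x=0$, and let $h_\Gamma$ be its Hilbert function. By the uniform position theorem [2, III.1], the rank of a fixed linear system on a subset of $\Gamma$ depends only on the size of the subset. Hence, if two linear systems on $C$ have ranks $r,r'\ge1$ on $\Gamma$, then their product has rank at least
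$$\min(d,\ r+r'-1).\tag{3-3}$$

*Step 1: $h_\Gamma(4)=d$.* Suppose not. By (3-3), $d\ge14$ and $h_\Gamma(2)$ is 7 or 8.

If $h_\Gamma(2)=7$, then $\Gamma$ lies on a twisted cubic $E$, by Castelnuovo's lemma [2, III.2]. If $h_\Gamma(2)=8$, then $h_\Gamma(4)\ge15$, so $d\ge16$, and $\Gamma$ lies on a complete intersection $E$ of two quadrics. In the latter case $h_\Gamma(3)=12$, because the value 11 would give $h_\Gamma(4)\le14$ by Macaulay's bound on first differences.

In both cases, every cubic through $\Gamma$ contains $E$. By Lemma (3.7) below, the quadrics through $\Gamma$ lift to quadrics through $C$. So $C$ lies on a surface $\Sigma$ that is either a cubic scroll ($n=3$) or a complete intersection of two quadrics ($n=4$). Every surface in $F$ has degree divisible by 5, so $\Sigma\not\subset F$ and $d\le5n$. Now
$$\dim B\ge h(5)\ge\sum_{i=0}^5h_\Gamma(i)\ge\begin{cases}d+35&\text{if }n=3,\\ d+40&\text{if }n=4.\end{cases}$$

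The surface $\Sigma$ depends on at most 18, respectively 26, parameters. So $C$ moves on $\Sigma$ in a family of dimension $t\ge d+14$, and we are in case (c) of Lemma (3.4). For $n=4$, the surface then depends on at most 25 parameters, since a general intersection of two quadrics is not a scroll. Therefore $t\ge2d+2$ if $n=3$, and $t\ge2d-2$ if $n=4$.

The inequality in (c) now excludes $\alpha=1$, where $p=g$, and it excludes $\alpha\ge6$. For $2\le\alpha\le5$, the genus formula in (c) gives $g\ge10$. This proves Step 1.

*Step 2.* Let $D_k$ be the cokernel of $H^0(\mathcal I_C(k))\to H^0(\mathcal I_{\Gamma/\mathbf P^3}(k))$. By Step 1,
$$\dim D_k=c_{k-1}-c_k\qquad(k\ge4).$$
In particular $c_3\ge c_4$. Set $c:=c_5$, and suppose that $\dim D_5\le1$. We show that $C$ then has a $(c+6)$-secant line.

Let $y$ be a second general linear form, and let $\Pi$ be the plane $x=y=0$. For $k\ge5$, Step 1 identifies $D_k/yD_{k-1}$ with the cokernel $Q_k$ of $H^0(\mathcal I_C(k))\to H^0(\mathcal O_\Pi(k))$. Thus $\dim Q_5\le1$.

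The quintics through $C$ have no base point on $\Pi$. Otherwise their base locus would contain a surface in $F$, so there would be at least five base points on $\Pi$, whereas $\dim Q_5\le1$. It follows that $Q_6=0$. Indeed, a nonzero functional on $Q_6$ would be annihilated by two independent linear forms on $\Pi$, so it would be evaluation at a base point.

Hence $y\colon D_{k-1}\to D_k$ is surjective for $k\ge6$. Since $\sum_{k\ge6}\dim D_k=c$, we get $\dim D_k=1$ for $5\le k\le c+5$. With $j:=c+4$, this gives $c_j=1$ and $c_{j-1}=2$.

Let $\nu$ be a nonzero functional on $H^0(\mathcal O_C(j))$ that kills $W_j$. As $c_{j-1}=2$, three independent linear forms annihilate $\nu$. They define a line $L$. Set $Z:=L\cap C$ and $\ell:=\deg Z$. By the base-point-free pencil trick, $\nu$ kills $H^0(\mathcal O_C(j)(-Z))$. So $Z$ imposes dependent conditions on $S_j$, and therefore $\ell\ge j+2=c+6$.

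*Step 3.* We count the pairs consisting of $C\in B$ and a general plane through $L$. They depend on at least $\dim B+2$ parameters, and the plane depends on 6.

Projection from the plane is a cover $C\to\mathbf P^1$ of degree $d-\ell$, with line bundle $A:=\mathcal O_C(1)(-Z)$. Such covers depend on at most $2(d-\ell)+2g-2$ parameters. The embedding is determined by the cover, the divisor $Z$, and three more sections of $A(Z)$. If $\mathcal O_C(1)$ is nonspecial, we obtain
$$\dim B+2\le6+\bigl(2(d-\ell)+2g-2\bigr)+\ell+3(d+1-g).$$
That is, $\dim B\le5d+5-g-\ell\le h(5)-2$, contrary to hypothesis.

Suppose instead that $\mathcal O_C(1)$ is special. Then $C$ is not hyperelliptic, and $A$ is special with $h^0(A)\ge3$. By Clifford's theorem, $\deg A\ge5$ and $h^1(A)\le g-3\le5$. So $d\ge12$, and hence $h^1(\mathcal O_C(1))=1$. The last term of the count therefore grows by 3. But $Z$ is now part of a divisor in $|\omega_C\otimes A^{-1}|$, so it depends on at most $4\le\ell-3$ parameters. The same contradiction results. Thus $\dim D_5\ge2$. ∎

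*Proof of Lemma (3.3).* If the family sweeps out a surface, take $q=0$. Otherwise pass to strict transforms on the desingularization of $Y$. Let $N$ be the normal bundle of a general member $C$, and let $T\subset H^0(N)$ be the tangent space to the family. Then $T$ generates $N$ generically. Also $\chi(N)=-K\cdot C\le ad$, so $h^1(N)\ge e$.

Choose a nonzero map $N\to\omega_C$, with kernel $L$ and image $R$. Then $1\le h^0(R)\le g$. So $h^0(L)>g$, and $\deg L>2g-2$. Hence $L$ does not depend on the choice of the map, and $h^1(R)=h^1(N)\ge e$. By Clifford's theorem, $h^0(R)\le g+1-e$. The spaces $T':=T\cap H^0(L)$ thus form a distribution on an open subset of the family, of corank $q'$ with $1\le q'\le g+1-e$. By hypothesis,
$$\dim T'=m-q'>q'+1.\tag{3-4}$$

We claim that this distribution is integrable. Take rational functions $u,v,w$ that are local coordinates at a general point of $C$, with $u$ a coordinate on $C$. On the curves of the family, $v$ and $w$ are functions of $u$ and the parameters. Let $\delta$ be the exterior derivative in the parameters, with $u$ fixed. For general coordinates, $L$ is defined by an equation
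$$\theta_u:=\delta w-\rho\,\delta v=0,$$
where $\rho$ is a function of $u$ and the parameters. As $u$ varies, the 1-forms $\theta_u$ span the annihilator of $T'$. Therefore the 2-forms
$$\eta_u:=\delta\theta_u|_{T'}=(\delta v\wedge\delta\rho)|_{T'}$$
span a space of dimension at most $q'$.

Suppose they are not all zero. Then they define a one-parameter family of lines in the projective space of $T'^*$. The union of these lines is irreducible, and it is nondegenerate because the forms $\delta v$ span $T'^*$. Its section by a general hyperplane $\tau^\perp$, where $\tau\in T'$, therefore spans that hyperplane. This section is traced out by the contractions of the $\eta_u$ with $\tau$. So $\dim T'-1\le q'$, contrary to (3-4). The claim now follows from Frobenius' theorem.

The curves of a local leaf through $C$ sweep out an analytic surface, because $T'\subset H^0(L)$. To see that this surface is algebraic, fix $q'$ general points of $C$. A section in $T$ that vanishes at them lies in $T'$. So the members through these points form an algebraic family whose tangent space at $C$ has dimension $m-2q'$. Those lying in the leaf already form a family of dimension at least $m-2q'$, which is positive. Hence the two families coincide near $C$.

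Therefore the analytic surface lies in an algebraic surface $\Sigma$, which contains all the curves of the leaf. So $t\ge m-q'>g$. ∎

*Proof of Lemma (3.4).* On a smooth model of $\Sigma$, the normal bundle of a general member has at least $t>g$ sections, so it is nonspecial. Hence
$$t\le C^2+1-g=-K\cdot C+g-1.$$
If $K+H$ is pseudo-effective, then $-K\cdot C\le d$, and the Hodge index theorem gives $nC^2\le d^2$. This is (a).

Otherwise (A) applies. On the Veronese surface, $C$ is a smooth plane curve of degree $d/2$. This degree is at most 5 since $g\le8$, and (b) follows. On a scroll with fiber class $f$, we have $K\equiv-2H+(n+2p-2)f$ and $C\equiv\alpha H+(d-\alpha n)f$, and (c) follows. In all cases $-K\cdot C<2d$, which gives the last assertion. ∎

*Proof of Lemma (3.5).* Fix a general hyperplane. The section of $Y$ depends on at most 19 parameters for a cubic, and 34 for a quartic. On it, the section of $\Sigma$ has degree $n$ and geometric genus $p$. Its normal sheaf in the minimal resolution, modulo torsion, has degree at most $n+2p-2$, respectively $2p-2$. So this curve moves in at most $n+p-1$, respectively $p$, dimensions.

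Now fix this curve, and let $G$ be its normalization. The scroll is determined by an extension
$$0\to\mathcal O_G\to\mathcal E\to\mathcal O_G(1)\to0$$
together with lifts of the four coordinates. These data depend on at most $h^1(\mathcal O_G(-1))+4=n+p+3$ parameters. Finally, given $\Sigma$ and the section of $Y$, the hypersurface $Y$ depends on at most $h^0(\mathcal I_\Sigma(\deg Y-1))$ parameters. Adding these numbers gives the stated bounds. ∎

*Proof of Lemma (3.6).* (1) Suppose that $K+2H$ is not pseudo-effective, and apply (A). Projections of the Veronese cone from $\mathbf P^6$ depend on at most 34 parameters. A scroll gives a curve of degree 4 and genus $p\le3$ in the Grassmannian of planes. Modulo torsion, its normal sheaf is globally generated, of rank 5 and degree at most $18+2p$. So that sheaf has at most $23+2p\le29$ sections. In both cases $s\le34$.

(2) Call a singular point of $Y$ *bad* if the quadratic part of the local equation has rank at most 1. Suppose there are infinitely many bad points.

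If they include a line, then the quadratic part along the line is a symmetric $3\times3$ matrix of binary quadrics, of rank at most 1. Such matrices depend on at most 6 parameters. The terms of higher order depend on 35, and the line on 6. So $s\le46$.

Otherwise choose three noncollinear points on a curve of bad points, and make them the first three coordinate points. For $i\le2$, the 15 monomials divisible by some $x_i^3$ are then absent. The coefficient of each $x_i^2$ is the square of a linear form in the other four variables. These three squares account for 27 monomials. They depend on $12-3$ parameters, because they share the coefficients of $x_i^2x_j^2$. There remain 28 monomials. The three points depend on 12 parameters, and on 3 when $Y$ is fixed. So $s\le(9+28-1)+12-3=45$.

Hence, for $s>46$, a general hyperplane section $Y'$ has only $A_n$ points and ordinary double curves without pinch points. Its normalization is therefore unramified over $\mathbf P^3$. By Fulton and Hansen [9], an unramified map from an irreducible projective surface to $\mathbf P^3$ is an embedding. So $Y'$ has only $A_n$ points.

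Thus $Y$ is a normal Gorenstein Fano threefold with finitely many irrational singularities. By Ishii [11], such a threefold either has rational singularities or is an anticanonically polarized cone over a surface with trivial canonical class. Quartic cones depend on only 38 parameters. So $Y$ has rational, hence canonical, singularities, and $K+H$ is effective.

(3) We first show that the hyperplane sections of the members of the family are dense among quartic surfaces. Suppose not. Let $U\subset S_4^*$ be the conormal space of the family at $Y$, so that $\dim U\le6$. Let forms act on functionals by $(x\lambda)(P):=\lambda(xP)$. Then for each general linear form $x$ there is a nonzero $\lambda\in U$ with $x\lambda=0$.

Choose $\lambda$ to vary holomorphically with $x$, and differentiate $i$ times in a direction $y$. This gives
$$x^i\,\partial_y^i\lambda=(-1)^i\,i!\,y^i\lambda,\qquad x^{i+1}\,\partial_y^i\lambda=0.$$
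Filtering $U$ by the kernels of the powers of $x$, we get $\dim U\ge\sum_{i=0}^4\dim S_i\lambda$. All five terms are positive, and those with $i=1$ and $i=3$ are equal. So $\dim S_1\lambda=1$, and $\lambda$ is evaluation at a point of the hyperplane $x=0$.

Since the family is invariant, $\lambda$ kills the Jacobian ideal of $Y$, so this point is singular on $Y$. As $x$ varies, these points fill at least a curve, which imposes at most 6 conditions on quartics. The curve must be a line. But quartics singular along a line depend on only 58 parameters, a contradiction.

Now let $\Sigma\subset Y$ be an irreducible surface of degree $n$, and cut with a very general hyperplane. By the Noether–Lefschetz theorem, the section of $\Sigma$ is a complete intersection of type $(4,n/4)$. Hence $H^1(\mathcal I_\Sigma(j-1))\to H^1(\mathcal I_\Sigma(j))$ is surjective for all $j$. These groups vanish for $j<0$, so they all vanish, and the equation of degree $n/4$ lifts. ∎

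It remains to prove the lifting lemma used in Step 1.

**Lemma (3.7).** *Let $C$ span $\mathbf P^r$. Assume that its general hyperplane section $\Gamma$ lies on an arithmetically Cohen–Macaulay curve $E$ in the hyperplane, and that every cubic through $\Gamma$ contains $E$. Then every quadric through $\Gamma$ lifts to a quadric through $C$.*

*Proof.* We must show that $x\colon H^1(\mathcal I_C(1))\to H^1(\mathcal I_C(2))$ is injective for general $x$. If not, choose $\xi\ne0$ in the kernel, varying holomorphically with $x$. Differentiation gives $y\xi=-x\,\partial_y\xi$ for every linear form $y$.

Represent $\xi$ by $\sigma\in H^0(\mathcal O_C(1))$. Then $y\sigma$ agrees on $\Gamma$ with a quadric $P_y$. The cubics $y'P_y-yP_{y'}$ vanish on $\Gamma$, hence on $E$. So the quotients $P_y/y$ define a section of $\mathcal O_E(1)$, which comes from a linear form. That form agrees with $\sigma$ on $\Gamma$, so it differs from $\sigma$ by a multiple of $x$. Thus $\xi=0$, a contradiction. ∎

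**Remark (3.8).** Theorem (2.1) fails in genus 9. A general quintic contains a smooth elliptic quintic $E$ by [15], and $E$ spans $\mathbf P^4$ by Theorem (4.1). Each $g^1_2$ on $E$ sweeps out a smooth cubic scroll $\Sigma$, on which $E\sim2H-f$. The triples $(\Sigma,E,F)$ with $E\subset F$ form an irreducible variety of dimension $18+8+100=126$, which therefore dominates $\mathbf P^{125}$.

Since $\Sigma$ is projectively normal, for a general triple the curve residual to $E$ in $\Sigma\cap F$ is a general member of $|3H+f|$. It is smooth, has degree 10 and genus 9, and spans $\mathbf P^4$. It determines $\Sigma$ as the intersection of the quadrics through it. So a general quintic contains a one-parameter family of such curves.

## 4. Degenerate curves

Here the degree is arbitrary. For $g=0$ and $d\le9$, the following theorem is contained in [12, Cor. (2.5)].

**Theorem (4.1).** *Let $g\le2$ and $d\ge g+4$. Then every smooth irreducible curve of degree $d$ and genus $g$ on a general quintic threefold spans $\mathbf P^4$.*

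*Proof.* Such a curve is not planar, and $\mathcal O_C(1)$ is nonspecial. So those spanning a hyperplane depend on $4d+4$ parameters, which is less than $5d+1-g$. For $d\le7$, they have $c_5=0$ by [10], so they lie on no general quintic.

Let $d\ge8$, and suppose that some irreducible family of pairs $(C,F)$ with $C$ degenerate dominates $\mathbf P^{125}$. Take a general pair. Let $x=0$ be the hyperplane spanned by $C$, and let $N'$ be the normal bundle of $C$ in it.

By generic smoothness, every element of $W_5$ has the form $dF(v)$, where $v\in H^0(N_{C/\mathbf P^4})$ is tangent to the family. As the curves remain degenerate, $dx(v)$ lies in $W_1$, which has dimension 4. Therefore
$$W_5\cap dF\bigl(H^0(N')\bigr)\text{ has codimension at most 4 in }W_5.\tag{4-1}$$

A hyperplane is tangent to the smooth threefold $F$ at only finitely many points. So $dF\colon N'\to\mathcal O_C(5)$ is nonzero. Let $Z$ be its divisor of zeros, and set $z:=\deg Z$. Then $z\le4$ by (4-1), and there is an exact sequence
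$$0\to\omega_C(-1)(Z)\to N'\to\mathcal O_C(5)(-Z)\to0.$$

Set $R_i:=H^0(\mathcal O_C(i)(-Z))$. Twisting the sequence gives coboundary maps
$$\partial\colon W_{6-i}\cap R_{6-i}\to R_i^*.$$
Let $r_i$ be the rank of $\partial$, and let $G_i\subset R_i$ be the annihilator of its image. Then $G_i$ has codimension $r_i$, and $W_1G_i\subset G_{i+1}$. By (4-1), $r_1\le4-z$.

On the other hand, $N'(-3)\cong N'^*(1)\otimes\omega_C$ has no sections, by Lemma (2.3). So $\partial$ is injective for $i=4$, and $r_4\ge h(2)-z$. Thus
$$r_4-r_1\ge h(2)-4.\tag{4-2}$$

We now bound the same difference from above. Let $\Gamma$ be a general plane section of $C$. We have
$$\dim G_1\ge(d+1-g-z)-(4-z)=d-g-3,$$
so $G_1$ has rank at least $d-g-4$ on $\Gamma$. By (3-3), $G_{i+1}$ has rank at least $\min(d,\ d-g-5+h_\Gamma(i))$ on $\Gamma$. The sections in $G_{i+1}$ that vanish on $\Gamma$ include a copy of $G_i$, and $\dim R_{i+1}\le\dim R_i+d$. Hence
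$$r_{i+1}-r_i\le\max\bigl(0,\ g+5-h_\Gamma(i)\bigr).$$
Since $h_\Gamma(1)=3$ and $h_\Gamma(3)\ge7$, summing over $i=1,2,3$ and using (4-2) gives
$$h(2)\le g+6+\max\bigl(0,\ g+5-h_\Gamma(2)\bigr).\tag{4-3}$$

If $C$ lies on a quadric surface, then $h(2)=9$, and $g=0$ because $d\ge8$ and $g\le2$. As $h_\Gamma(2)\ge5$, the right side of (4-3) is 6. If $C$ lies on no quadric surface, then $h(2)=10$, and $h_\Gamma(2)=6$ by Lemma (3.7). The right side of (4-3) is then at most 9. Both cases are impossible. ∎

**Remark (4.2).** Without the spanning hypothesis, Theorem (2.1) fails in genus 3. The planes through a line of $F$ cut out a two-parameter family of residual plane quartics, and a general one is smooth by Bertini's theorem.
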